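# Eigenvalue flow and quantum ergodicity in mixed and KAM systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short proofs of the two main theorems of Gomes's thesis on quantum ergodicity. Both follow from one consequence of Ky Fan's minimum principle. For almost every value of a parameter, two accurate quasimodes with the same quasi-eigenvalue give asymptotically the same expectation to the derivative of the operator.

The first application is Percival's conjecture for the Bunimovich mushroom, for almost every stalk length. We obtain natural densities in place of upper densities, and we count neither quasimodes nor eigenvalues in clusters.

The second is the failure of quantum ergodicity for KAM systems with a slow torus. The classical KAM theorem is applied at each parameter value separately, and no normal form has to be differentiated in the parameter.

## 1. Introduction

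Quantum chaos asks which features of a Hamiltonian flow are visible in the eigenfunctions of its quantisation. Invariant tori of the flow carry quasimodes. A quasimode may, however, be a superposition of many eigenfunctions with nearly equal eigenvalues, none of which resembles it. Gomes [G1] overcame this difficulty for almost every member of two one-parameter families of systems. We describe these in Sections 1.1 and 1.2, and outline our argument in Section 1.3.

Throughout, $\Delta$ is the non-negative Laplacian and $|\cdot|$ applied to a set is Lebesgue measure. We use the semiclassical calculus of [Zw].

### 1.1. Mixed billiards

Fix $0<r_1<r_2$. The mushroom $M_t$, $t>0$, is the interior of
$$\{x^2+y^2\le r_2^2,\ y\ge0\}\ \cup\ \big([-r_1,r_1]\times[-t,0]\big).$$
Let $(\xi,\eta)$ be dual to $(x,y)$, let $\ell=x\eta-y\xi$ be the angular momentum, and let $\mu_L$ be the Liouville probability measure on $S^*M_t$. Up to a null set, $S^*M_t$ is the disjoint union of the open sets
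$$U_t=\{y<0\}\cup\{|\ell|<r_1\},\qquad \mathcal I_t=\{y>0,\ |\ell|>r_1\}.$$
The billiard flow is ergodic on $U_t$ and integrable on $\mathcal I_t$ [Bu].

Let $(u_j)$ be an orthonormal basis of Dirichlet eigenfunctions, with eigenvalues $\lambda_j^2$ in increasing order. For $a\in C_c^\infty(T^*M_t)$ put
$$W_j(a)=\langle \mathrm{Op}_{1/\lambda_j}(a)u_j,u_j\rangle,$$
where the quantisation is symmetric and has kernel compactly supported in $M_t\times M_t$. Every subsequence of $(W_j)$ has a further subsequence converging to a non-negative measure on $S^*M_t$ of mass at most $1$. These limits are the *semiclassical measures*. For the mushroom, the conjecture of Percival [Pe] reads as follows.

**Conjecture 1.1.** *There are disjoint sets $A,B\subset\mathbb N$ such that*

1. *$A$ and $B$ have natural densities $\mu_L(U_t)$ and $1-\mu_L(U_t)$;*
2. *the only semiclassical measure of $(u_j)_{j\in A}$ is $\mu_L(U_t)^{-1}\mu_L|_{U_t}$;*
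3. *every semiclassical measure of $(u_j)_{j\in B}$ is supported in the integrable region $S^*M_t\setminus U_t$.*

Barnett and Betcke [BB] tested the conjecture numerically. Galkowski [Ga] proved that most eigenfunctions spread whatever mass they have in $U_t$ uniformly. The main theorem of [G1, Chapter 3] is the version with upper densities, for almost every $t\in(0,2]$; the version with natural densities is asserted in the earlier preprint [G2]. We prove the latter, which implies the former.

**Theorem 1.2.** *For almost every $t>0$, Conjecture 1.1 holds for every orthonormal eigenbasis of $M_t$.*

### 1.2. KAM Hamiltonian systems

Let $(M,g)$ be a compact boundaryless manifold of dimension $n\ge2$, and let
$$P_h(t)=h^2\Delta_g+V+tQ.$$
Here $V,Q\in\Psi_h^0(M)$ are self-adjoint and classical, meaning that their symbols have expansions in integer powers of $h$. Write $H_t$ and $q$ for the principal symbols of $P_h(t)$ and $Q$.

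We assume that $H_0$ has an action-angle chart. This is a symplectic embedding $\chi_0:\mathbb T^n\times D^0\to T^*M$, with $D^0\subset\mathbb R^n$ open, such that $H_0\circ\chi_0=H^0(I)$. We assume that $\det\partial^2H^0\ne0$ and that $H^0$ and $q\circ\chi_0$ are Gevrey smooth.

Let $[a,b]$, $a<b$, consist of regular values of $H_0$. We write $[f]$ for the mean of $f$ over $\mathbb T^n$, and $\langle f\rangle_{E,t}$ for its Liouville mean over $H_t^{-1}(E)$.

**Definition 1.3.** A *slow torus* in $[a,b]$ is a torus $\chi_0(\mathbb T^n\times\{I_0\})$ with $H^0(I_0)\in[a,b]$ and
$$[q\circ\chi_0(\cdot,I_0)]<\inf_{E\in[a,b]}\langle q\rangle_{E,0}.$$

**Definition 1.4.** Choose orthonormal eigenbases $(u_j,E_j)$ of $P_h(t)$. We call $P_h(t)$ *quantum ergodic at energy $E$* if, as $h\to0$, there is a proportion tending to $1$ of the indices with $|E_j-E|\le h$ along which $\langle Au_j,u_j\rangle\to\langle\sigma(A)\rangle_{E,t}$ uniformly, for each $A\in\Psi^0_h(M)$.

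**Theorem 1.5.** *Suppose there is a slow torus in $[a,b]$. Then there are $\epsilon,\delta>0$ such that, for almost every $t\in[0,\delta]$ and any choice of eigenbases, the energies $E\in[a,b]$ at which $P_h(t)$ is quantum ergodic lie in a set of measure at most $(1-\epsilon)(b-a)$.*

This is the main theorem of [G1, Chapter 6], where it is also assumed that $Q\ge0$ and that the slow torus is nonresonant. A version for more general families of operators and fixed energy bands appears in [G3]. In dimension two, Gomes and Hassell [GH] obtain scarring on individual tori.

### 1.3. Strategy

The idea of varying a parameter to pass from quasimodes to eigenfunctions is due to Hassell [Ha]. The proofs in [G1, G2, G3] follow quasi-eigenvalues as $t$ varies and bound the time that an eigenvalue can spend near them. For the mushroom, they use asymptotics of Bessel zeros, spectral projector estimates up to the boundary, and an analysis of clusters. For KAM systems, they use classical and quantum Birkhoff normal forms that are regular in $t$. Closest in spirit to our argument is the recent work of Li and Zworski [LZ, §6], who use Hassell's method to control the speeds of eigenvalues in shrinking windows about an explicit curve.

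In Section 2 we compare speeds without following any curve. The sum of the lowest $k$ eigenvalues is semiconcave in $t$, so its second difference is small for most $t$. Two vectors in a narrow spectral window with different speeds would make this difference large. The resulting exceptional set of $t$ does not depend on any choice of quasimodes, so these can be built after $t$ has been fixed.

In Section 3 we observe that the high angular modes of a mushroom eigenfunction form a quasimode that vanishes in the stalk. Its speed is zero. An eigenfunction with mass in $\mathcal I_t$ therefore has speed nearly zero, and so cannot spread over $U_t$. In Section 4 we compare eigenfunctions with WKB quasimodes on KAM tori.

Besides the semiclassical calculus and Weyl laws, we quote Galkowski's theorem and the classical KAM theorem. No result of [G1, G2, G3] is used.

## 2. Results on eigenvalue flow

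Let $J$ be a bounded open interval, and let $h$ range over $1,\frac12,\frac13,\dots$. For $t\in J$ let $P_h(t)$ be a positive self-adjoint operator with compact resolvent on a fixed Hilbert space, with quadratic form $\mathcal E_t$. We assume that the form domain is independent of $t$, that $t\mapsto\mathcal E_t(f)$ is $C^2$, and that
$$|\dot{\mathcal E}_t(f)|+|\ddot{\mathcal E}_t(f)|\le C\,\mathcal E_{t'}(f)\qquad(t,t'\in J)\tag{2.1}$$
with $C$ independent of $h$. Fix $\Lambda>0$, and let $N$ be the maximum over $t\in J$ of the number of eigenvalues in $[0,\Lambda+1]$. We assume that
$$N=O(h^{-n}).\tag{2.2}$$

**Proposition 2.1.** *For almost every $t\in J$ there are numbers $\varepsilon_h\to0$ with the following property. If $E\in[0,\Lambda]$ and $v,w$ are unit vectors with*
$$\|(P_h(t)-E)v\|\le h^{2n+4},\qquad\|(P_h(t)-E)w\|\le h^{2n+4},$$
*then $|\dot{\mathcal E}_t(v)-\dot{\mathcal E}_t(w)|\le\varepsilon_h$.*

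*Proof.* Let $E_1(t)\le E_2(t)\le\cdots$ be the eigenvalues and put $F_k=E_1+\dots+E_k$. By Ky Fan's principle [Fa], $F_k(t)$ is the minimum of $\sum_{i\le k}\mathcal E_t(e_i)$ over orthonormal $k$-tuples in the form domain.

From (2.1) we have $\mathcal E_{t'}\le(1+C|t-t'|)\mathcal E_t$. By min-max, the functions $E_k$ with $k\le N$ are therefore bounded by a constant $C_1\ge\Lambda+1$ and uniformly Lipschitz on $J$. Hence $F_k$ has Lipschitz constant $O(N)$.

Fix $[t_1,t_2]\subset J$ and put $s=h^{2n+2}$, with $h$ so small that $[t_1-s,t_2+s]\subset J$. Let $t\in[t_1,t_2]$ and $k\le N$, and let $u_i$ be orthonormal eigenvectors at $t$. Suppose that $v,w$ are unit vectors orthogonal to $u_1,\dots,u_{k-1}$, with $\mathcal E_t(v),\mathcal E_t(w)\le C_1$.

Test $F_k(t+s)$ with $(u_1,\dots,u_{k-1},v)$ and $F_k(t-s)$ with $(u_1,\dots,u_{k-1},w)$. Expand in $s$ using (2.1), and add. The first order terms of the $u_i$ cancel, leaving
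$$F_k(t+s)+F_k(t-s)\le2F_{k-1}(t)+\mathcal E_t(v)+\mathcal E_t(w)+s\big(\dot{\mathcal E}_t(v)-\dot{\mathcal E}_t(w)\big)+C_2Ns^2 .$$
In terms of $d_k(t)=2F_k(t)-F_k(t+s)-F_k(t-s)+C_2Ns^2$, this says that
$$s\big(\dot{\mathcal E}_t(w)-\dot{\mathcal E}_t(v)\big)\le d_k(t)+\mathcal E_t(v)+\mathcal E_t(w)-2E_k(t).\tag{2.3}$$

Taking $v=w=u_k$ shows that $d_k\ge0$. The integral of $d_k$ telescopes: with $G(t)=F_k(t)-F_k(t-s)=O(Ns)$,
$$\int_{t_1}^{t_2}d_k\,dt=\int_{t_1}^{t_1+s}G\,dt-\int_{t_2}^{t_2+s}G\,dt+O(Ns^2)=O(Ns^2).$$
So $g_h=s^{-1}\sum_{k\le N}d_k$ is non-negative and has integral $O(N^2s)=O(h^2)$. This is summable over our values of $h$. Hence $g_h(t)\to0$ for almost every $t\in[t_1,t_2]$.

Now let $v,w,E$ be as in the statement, so that the errors are at most $h^2s$. Let $\Pi$ be the spectral projector onto $[E-hs,E+hs]$. The vector $z=(1-\Pi)v$ satisfies $\|z\|\le h$ and
$$\mathcal E_t(z)=\langle(P_h(t)-E)z,z\rangle+E\|z\|^2=O(h^2).$$
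Thus $v'=\Pi v/\|\Pi v\|$ satisfies $\mathcal E_t(v-v')=O(h^2)$, and (2.1) gives $\dot{\mathcal E}_t(v)=\dot{\mathcal E}_t(v')+O(h)$. The same holds for $w'=\Pi w/\|\Pi w\|$.

Let $k$ be the least index with $E_k(t)\ge E-hs$. Since $\Pi\neq0$, we have $k\le N$, and (2.3) applies to $v',w'$ in either order. It gives
$$|\dot{\mathcal E}_t(v')-\dot{\mathcal E}_t(w')|\le g_h(t)+4h.$$
We take $\varepsilon_h=g_h(t)+Ch$ and exhaust $J$ by compact intervals. ∎

## 3. Quantum ergodicity in mixed systems

### 3.1. Quasimodes

The quasimodes in [Ga, G1] are cut-off eigenfunctions of the semidisc. We apply a cutoff of the same kind to the high angular modes of a mushroom eigenfunction.

**Proposition 3.1.** *Fix $t>0$ and $\beta\in(r_1,r_2)$. To each normalised eigenfunction $u$ of $M_t$, with eigenvalue $\lambda^2$, one can assign $w$ in the domain of the Dirichlet Laplacian so that*

1. *$w=0$ for $y<0$, and $\|(\Delta-\lambda^2)w\|=O(\lambda^{-\infty})$;*
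2. *if $\|w\|\to0$ along a sequence of eigenfunctions with semiclassical measure $\mu$, then $\mu(\{y>0,\ |\ell|>\beta\})=0$.*

*Proof.* On the half-annulus $\Omega=\{r_1<r<r_2,\ 0<\theta<\pi\}$, the function $u$ vanishes on the outer arc and on both flat sides. Hence
$$u=r^{-1/2}\sum_{m\ge1}g_m(r)\sin m\theta,\qquad g_m''=\Big(\frac{m^2-1/4}{r^2}-\lambda^2\Big)g_m,\qquad g_m(r_2)=0.$$
Write $u=u^\flat+u^\sharp$ on $\Omega$, where the finite sum $u^\flat$ contains the terms with $m\le\beta\lambda$. Both parts lie in $H^1(\Omega)$, have $L^2$ norm at most $1$, and satisfy the same equation and the same three boundary conditions as $u$.

Fix $\beta'\in(r_1,\beta)$. For $m>\beta\lambda$, $r<\beta'$ and large $\lambda$, the coefficient in the equation for $g_m$ is at least $c\lambda^2$, with $c>0$. Multiply the equation by $\zeta\bar g_m$, where $0\le\zeta\in C_c^\infty(r_1,\beta')$, and integrate by parts. This gives
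$$\int\zeta\big(|g_m'|^2+c\lambda^2|g_m|^2\big)\,dr\le\frac12\int\zeta''|g_m|^2\,dr.$$
Sum over $m>\beta\lambda$ and iterate with nested cutoffs, gaining $\lambda^{-2}$ at each step. It follows that $u^\sharp$ and $\partial_ru^\sharp$ are $O(\lambda^{-\infty})$ in $L^2$ when $r$ is restricted to a compact subset of $(r_1,\beta')$.

Choose a smooth $\chi(r)$ equal to $0$ near $r\le r_1$ and to $1$ near $r\ge\beta'$. Let $w=\chi u^\sharp$ on $\Omega$, extended by zero. Then $w\in H_0^1(M_t)$ and
$$(\Delta-\lambda^2)w=[\Delta,\chi]u^\sharp=O_{L^2}(\lambda^{-\infty}).$$
This proves (1).

On $\Omega'=\Omega\cap\{r>\beta'\}$ we have $u=u^\flat+w$. If $\|w\|\to0$, then $u^\flat$ has semiclassical measure $\mu$ over $\Omega'$. The operator $L=-i\lambda^{-1}\partial_\theta$ has semiclassical symbol $\ell$, and $\|L^ku^\flat\|_{L^2(\Omega)}\le\beta^k$. Therefore
$$\int_{S^*\Omega'}\ell^{2k}\,d\mu\le\beta^{2k}\qquad\text{for every }k,$$
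so $|\ell|\le\beta$ holds $\mu$-almost everywhere over $\Omega'$. Since $|\ell|\le r$ on $S^*M_t$, the set in (2) lies over $\Omega'$, and (2) follows. ∎

### 3.2. Variation of the stalk

**Proposition 3.2.** *For almost every $t>0$ the following holds. If a semiclassical measure $\mu$ of $M_t$ satisfies $\mu|_{U_t}=c\mu_L|_{U_t}$ with $c>0$, then $\mu(\mathcal I_t)=0$.*

*Proof.* It suffices to treat $t$ near a fixed $t_0>0$. We stretch the stalk as in the appendix of [Ha]. Choose $0\le\phi\in C_c^\infty(-t_0,0)$ with integral $1$, and an interval $J\ni t_0$ on which $\rho=1+(t-t_0)\phi(y)$ takes values in $[\frac12,2]$. The map
$$\Phi_t(x,y)=\Big(x,\int_0^y\rho\Big)$$
takes $M_{t_0}$ onto $M_t$, and $u\mapsto f=\rho^{1/2}\,u\circ\Phi_t$ is unitary. It carries the Dirichlet form of $h^2\Delta$ to
$$\mathcal E_t(f)=h^2\int_{M_{t_0}}|f_x|^2+\rho^{-2}\Big|f_y-\frac{\rho_y}{2\rho}f\Big|^2,\qquad f\in H_0^1(M_{t_0}).$$

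By Poincaré's inequality, $\mathcal E_t(f)$ is uniformly comparable to $h^2\|f\|_{H^1}^2$, so (2.1) holds. Weyl's law gives (2.2) with $n=2$ and $\Lambda=1$. Differentiating the form, we find
$$\dot{\mathcal E}_t(f)=-2h^2\int_{M_t}\psi|u_y|^2+O(h^2\|u\|\,\|u_y\|),\qquad\psi=(\phi/\rho)\circ\Phi_t^{-1}.\tag{3.1}$$
Moreover, $\dot{\mathcal E}_t(f)=0$ if $u$ vanishes for $y<0$.

Fix $t\in J$ for which Proposition 2.1 holds, and suppose that $\mu(\mathcal I_t)>0$. Then $\mu(\{y>0,\ |\ell|>\beta\})>0$ for some $\beta\in(r_1,r_2)$. By Proposition 3.1(2), $\|w\|$ is bounded below along a subsequence of the eigenfunctions $u$ defining $\mu$.

Apply Proposition 2.1 to $u$ and $w/\|w\|$, with $h=1/\lceil\lambda\rceil$ and $E=h^2\lambda^2$. The derivative of the form vanishes on $w$, so (3.1) gives $\int\psi|hu_y|^2\to0$. Hence $\int\psi\eta^2\,d\mu=0$. But $\psi\ge0$ is supported in $\{y<0\}$, so this integral equals $c\int\psi\eta^2\,d\mu_L>0$. This is a contradiction. ∎

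### 3.3. Main results

We use two published facts, valid for every $t>0$ and every eigenbasis.

- **Local Weyl law** [ZZ, Lemma 4]. For $a\in C_c^\infty(T^*M_t)$, the Cesàro means of $W_j(a)$ converge to $\int a\,d\mu_L$.
- **Galkowski's theorem** [Ga, Theorem 4 and §5]. There is a set $G\subset\mathbb N$ of density one such that every semiclassical measure of $(u_j)_{j\in G}$ restricts on $U_t$ to a constant multiple of $\mu_L$.

*Proof of Theorem 1.2.* Fix $t$ as in Proposition 3.2, and put $p=\mu_L(U_t)$ and $\nu=p^{-1}\mu_L|_{U_t}$. Choose real symbols $a,a_1\in C_c^\infty(T^*M_t)$ whose restrictions to $S^*M_t$ are supported in $U_t$ and $\mathcal I_t$ respectively, with $\int a\,d\nu=1$ and $0\le a_1\le1$. Put $m_j=W_j(a)$.

Suppose a subsequence of $G$ has semiclassical measure $\mu$. Then $\mu|_{U_t}=m\nu$, where $m=\lim m_j\in[0,1]$. By Proposition 3.2, either $m=0$ or $\int a_1\,d\mu=0$. In both cases
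$$0\le m(1-m)\le1-m-\int a_1\,d\mu.$$
By compactness, it follows that
$$|m_j(1-m_j)|\le1-m_j-W_j(a_1)+o(1)\qquad(j\in G,\ j\to\infty).$$
All these sequences are bounded, so the local Weyl law gives
$$\limsup_{k\to\infty}\frac1k\sum_{j\le k}|m_j(1-m_j)|\le1-p-\int a_1\,d\mu_L.$$
Since $\mu_L(\mathcal I_t)=1-p$, the right side is arbitrarily small for a suitable $a_1$. Thus the left side is zero. By the Koopman–von Neumann lemma, $m_j(1-m_j)\to0$ along a set $G'\subset G$ of density one.

Put $A=\{j\in G':m_j>\frac12\}$ and $B=G'\setminus A$. Then $m_j\to1$ along $A$ and $m_j\to0$ along $B$. The Cesàro means of $m_j$ tend to $p$, so $A$ has density $p$ and $B$ has density $1-p$.

A semiclassical measure of $A$ equals $\nu$ on $U_t$ and has mass at most $1$, so it equals $\nu$. A semiclassical measure of $B$ vanishes on the open set $U_t$. ∎

## 4. Quantum ergodicity in KAM systems

### 4.1. Birkhoff normal form

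We use the classical KAM theorem in the following form.

**Theorem 4.1** (Popov [P1, Corollary 1.2]). *Let $D\Subset D^0$ be a sufficiently small ball, and fix $\tau>n-1$. There are $\kappa,\sigma,\delta>0$ such that for each $t\in[0,\delta]$ there exist a smooth symplectic embedding $\chi_t:\mathbb T^n\times D\to T^*M$, a function $K_t\in C^\infty(D)$, and a compact set $S_t\subset D$ with $|S_t|\ge\sigma$, satisfying:*

1. *$H_t\circ\chi_t-K_t$ and its first derivatives vanish on $\mathbb T^n\times S_t$;*
2. *$|\nabla K_t(I)\cdot k|\ge\kappa|k|^{-\tau}$ for $I\in S_t$ and $k\in\mathbb Z^n\setminus\{0\}$;*
3. *as $t\to0$, $\chi_t\to\chi_0$ uniformly and $K_t\to H^0$ in $C^1(D)$.*

The cited result is applied to each Hamiltonian $H_t\circ\chi_0$ separately, with $\kappa$ fixed. In its notation $S_t=\omega^{-1}(\widetilde\Omega_\kappa)$. The bound on $|S_t|$ and assertion (3) follow from its estimates, since the perturbation has size $O(t)$. No regularity in $t$ is asserted.

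### 4.2. Quasimode construction

Quasimodes on KAM tori go back to Lazutkin [La] and Colin de Verdière [CdV]; see also [P2]. We need only a finite order construction at fixed $t$, which we include for completeness. In this subsection constants may depend on $t$.

**Proposition 4.2.** *Fix $t\in[0,\delta]$ and a compact set $Z\subset S_t$. For small $h$ there are at least $h^{-n}|Z|$ triples $(v_m,\mu_m,I_m)$, with $\|v_m\|=1$, $\mu_m\in\mathbb R$ and $I_m\in Z$, such that, uniformly in $m$:*

1. *$\|(P_h(t)-\mu_m)v_m\|\le h^{2n+5}$ and $\mu_m=K_t(I_m)+O(h)$;*
2. *$\langle Qv_m,v_m\rangle=[q\circ\chi_t(\cdot,I_m)]+O(h)$;*
3. *$\sum_m|\langle u,v_m\rangle|^2\le C\|u\|^2$ for all $u\in L^2(M)$, with $C$ independent of $Z$ and $h$.*

*Proof.* After translating the actions, we may assume that $\chi_t$ is exact. We use its standard quantisation (see [CdV], [P2, §1], [HS, §2]). This is a uniformly bounded family of Fourier integral operators $T:L^2(\mathbb T^n)\to L^2(M)$ with the following properties.

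- For each classical pseudodifferential operator $A$, the operator $\tilde A=T^*AT$ is classical with compactly supported symbol.
- Microlocally near $\mathbb T^n\times S_t$, the principal symbol of $\tilde A$ is $\sigma(A)\circ\chi_t$, and $T^*T=1$ and $AT=T\tilde A$ modulo $O(h^\infty)$.

The Maslov twist has been removed here by multiplication by a fixed function $e^{i\vartheta\cdot\theta}$, which changes only lower order symbols.

Let $p\sim p_0+hp_1+\cdots$ be the left symbol of $\tilde P=T^*P_h(t)T$. The indices $m$ are the points of $\mathbb Z^n$ for which the cube $h(m+[0,1)^n)$ meets $Z$. There are at least $h^{-n}|Z|$ of them. Choose $I=I_m$ in the intersection, and write $hm=I+hy$ and $\omega=\nabla K_t(I)$. The vectors $y$ are uniformly bounded.

Put $k_0=2n+6$. For $f$ in a bounded subset of $C^\infty(\mathbb T^n)$, Taylor expansion of $p$ at $I$ gives
$$e^{-im\cdot\theta}\tilde P(e^{im\cdot\theta}f)=\sum_{k<k_0}h^kL_kf+O(h^{k_0}).$$
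The $L_k$ are differential operators with coefficients uniformly bounded in $C^\infty$. By Theorem 4.1(1),
$$L_0=K_t(I),\qquad L_1=-i\omega\cdot\partial_\theta+\omega\cdot y+p_1(\theta,I).$$
Self-adjointness gives $\operatorname{Im}p_1=-\frac12\partial_\theta\cdot\partial_Ip_0$. This vanishes at $I$, because $\partial_Ip_0(\theta,I)=\omega$ for all $\theta$.

By Theorem 4.1(2) and Fourier series, the equation $\omega\cdot\partial_\theta f=g$ has a smooth solution whenever $g$ is smooth and $[g]=0$, with bounds uniform in $I\in S_t$. Choose a real $\varphi$ with $\omega\cdot\partial_\theta\varphi=[p_1(\cdot,I)]-p_1(\cdot,I)$, and put $L_k'=e^{-i\varphi}L_ke^{i\varphi}$. Then $L_1'=-i\omega\cdot\partial_\theta+\alpha_1$ for a bounded constant $\alpha_1$.

Starting from $c_0=1$, solve successively
$$-i\omega\cdot\partial_\theta c_k=\sum_{j=2}^{k+1}(\alpha_j-L_j')c_{k+1-j},\qquad1\le k\le k_0-2,$$
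choosing the constant $\alpha_{k+1}$ so that the right side has mean zero. Set
$$f_m=(2\pi)^{-n/2}e^{im\cdot\theta+i\varphi}\sum_{k=0}^{k_0-2}h^kc_k,\qquad\mu_m=K_t(I)+\sum_{k=1}^{k_0-1}h^k\alpha_k.$$
Then $(\tilde P-\mu_m)f_m=O(h^{k_0})$. Since $\tilde P$ is self-adjoint, we may replace $\mu_m$ by its real part.

The functions $e^{-im\cdot\theta}f_m$ are bounded in $C^\infty$, so the $f_m$ are uniformly microlocalised near $\mathbb T^n\times S_t$. Also $|f_m|^2=(2\pi)^{-n}+O(h)$. Thus $\|Tf_m\|=1+O(h)$, and $v_m=Tf_m/\|Tf_m\|$ satisfies (1). Assertion (2) follows from
$$\tilde Qf_m=q\circ\chi_t(\theta,I_m)f_m+O(h).$$

Finally, integration by parts gives $|\langle f_m,f_{m'}\rangle|\le C(1+|m-m'|)^{-n-1}$. By Schur's test the Gram matrix is bounded on $\ell^2$, so $\sum_m|\langle g,f_m\rangle|^2\le C\|g\|^2$. Taking $g=T^*u$ proves (3). ∎

### 4.3. Completion of the proof

We use the standard consequence of the Weyl law with sharp remainder [DS, Chapter 10], [Iv]: if $[a,b]$ consists of regular values of $H_t$, then
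$$\#\{j:|E_j-E|\le h\}\le C_th^{1-n}\qquad(E\in[a,b]).\tag{4.1}$$

*Proof of Theorem 1.5.* Choose $\gamma$ strictly between the two sides of the inequality in Definition 1.3. Regularity gives $\nabla H^0(I_0)\ne0$, say $\partial_{I_1}H^0(I_0)\ne0$. So there is a small ball $D$ near $I_0$ on whose closure $a<H^0<b$, $\partial_{I_1}H^0\ne0$ and $[q\circ\chi_0(\cdot,I)]<\gamma$.

Apply Theorem 4.1 and decrease $\delta$, with $\delta<1$. We can arrange, for some $c_0>0$ and all $t\in[0,\delta]$, that $[a,b]$ consists of regular values of $H_t$, that $K_t(D)\subset(a,b)$, and that
$$|\partial_{I_1}K_t|\ge c_0\ \text{ on }D,\qquad\sup_{I\in S_t}[q\circ\chi_t(\cdot,I)]<\gamma<\inf_{E\in[a,b]}\langle q\rangle_{E,t}.\tag{4.2}$$

For a large constant $C'$, the family $P_h(t)+C'$, $|t|<1$, satisfies (2.1) and (2.2) with $\Lambda=b+C'+1$. Here $\dot{\mathcal E}_t(f)=\langle Qf,f\rangle$. Fix $t\in[0,\delta]$ for which Proposition 2.1 holds, and let $h$ tend to zero through reciprocals of integers.

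Call an eigenvalue *slow* if all its unit eigenfunctions satisfy $\langle Qu,u\rangle\le\gamma$. Put
$$n_h(E)=h^{n-1}\#\{j:E_j\text{ is slow},\ |E_j-E|\le h\},\qquad\mathcal N=\{E\in(a,b):\limsup_{h\to0}n_h(E)>0\}.$$
The set $\mathcal N$ is Borel and does not depend on the eigenbases. By (4.1) and (4.2), quantum ergodicity fails at every $E\in\mathcal N$. It remains to bound $|\mathcal N|$ from below.

Let $Z\subset S_t$ be compact, and take the quasimodes of Proposition 4.2. Let $\mathcal W$ be the set of $j$ such that $|E_j-\mu_m|\le h^{2n+4}$ for some $m$. Apply Proposition 2.1 to $v_m$ and any unit eigenfunction with such an eigenvalue. By Proposition 4.2(2) and (4.2), every $E_j$ with $j\in\mathcal W$ is slow once $h$ is small.

Each $v_m$ has at least half its squared norm in the span of $(u_j)_{j\in\mathcal W}$, by Proposition 4.2(1). Hence Proposition 4.2(3) gives
$$\tfrac12h^{-n}|Z|\le\sum_{j\in\mathcal W}\sum_m|\langle u_j,v_m\rangle|^2\le C\,\#\mathcal W.$$

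These eigenvalues lie within $O(h)$ of $K_t(Z)$. So for any open set $\mathcal O$ with $K_t(Z)\subset\mathcal O\subset(a,b)$, and for small $h$,
$$\int_{\mathcal O}n_h\,dE\ge2h^n\,\#\mathcal W\ge C^{-1}|Z|.$$
Since $n_h\le C_t$ by (4.1), the reverse Fatou lemma yields
$$C^{-1}|Z|\le\int_{\mathcal O}\limsup_{h\to0}n_h\,dE\le C_t\,|\mathcal O\cap\mathcal N|.$$
Shrinking $\mathcal O$ to $K_t(Z)$, we see that $|Z|=0$ whenever $K_t(Z)$ is disjoint from $\mathcal N$. By inner regularity, $K_t(I)\in\mathcal N$ for almost every $I\in S_t$.

Finally, $K_t$ is monotone along each chord of $D$ parallel to the $I_1$ axis, with slope at least $c_0$ in absolute value. Fubini's theorem gives
$$\sigma\le|S_t|\le|K_t^{-1}(\mathcal N)|\le c_0^{-1}(\operatorname{diam}D)^{n-1}|\mathcal N|.$$
The theorem follows with $\epsilon=\sigma c_0(\operatorname{diam}D)^{1-n}/(b-a)$, which is independent of $t$. ∎
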